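# SPLITTING OF THE QUANTUM HALL CASCADE AND POLARIZATION OF FIELD-INDUCED SPIN-DENSITY WAVES AT ALL TEMPERATURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the mean-field theory of field-induced spin-density waves with umklapp scattering, without expanding in the order parameter. We find that two sinusoidal phases with nonzero quantum numbers $N_1$ and $N_2$ generically cannot meet. At any temperature, a state made of helicoidal waves from both phases lies lower where their free energies cross. At weak coupling and $T=0$, the best such state has Hall conductivity $-(N_1+N_2)e^2/h$, which can be an odd multiple of $e^2/h$. It is the absolute minimum, at any temperature, if $|N_1|\neq|N_2|$ and the umklapp satellites are weak enough. We also show that at weak coupling a single phase is linearly or circularly polarized at every temperature, never elliptically. At $T=0$ we obtain the exact boundary between the two polarizations for any coupling. The helicoidal region is strictly larger than at $T_c$, so a negative Hall plateau can disappear on cooling.

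## 1. INTRODUCTION

A magnetic field $H$ drives the quasi-one-dimensional conductors (TMTSF)$_2$X through a cascade of spin-density-wave (SDW) phases [1]. In the quantized nesting model, each phase has a wave vector $(2k_F+NG,Q_y)$, where $N$ is an integer, $G=eHb/\hbar$, and $b$ is the distance between chains. Its Hall conductivity per layer is $\sigma_{xy}=-2Ne^2/h$ [2].

Some plateaus have the reversed sign, an effect known as the Ribault anomaly [3]. Zanchi and Montambaux attributed it to the shape of the Fermi surface [4]. Dupuis and Yakovenko showed that it can result from umklapp scattering, which ties the main wave $N$ to a satellite $-N$ [5,6]. From a Ginzburg–Landau expansion, they found that the waves are sinusoidal when the ratio $\gamma$ of their gap amplitudes is below $(2-\sqrt3)^{1/2}\simeq0.518$. Above this value the waves are helicoidal and the Hall effect vanishes. They later studied the energy and collective modes of the sinusoidal state at $T=0$, relying on the same criterion for its stability [7].

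The transitions between phases have also been debated. Lebed' proposed that two successive sinusoidal phases coexist between two second-order transitions [8]. Dupuis and Yakovenko objected that helicoidal waves must be included in the comparison, and concluded that adjacent phases are separated by a first-order transition [5].

We extend their theory to all temperatures. Section 3 determines the polarization of a single phase. Section 4 shows that the direct transition is pre-empted by a new phase, which differs from that of Lebed' because each of its waves is circularly polarized. Section 5 gives its Hall conductivity. As in Refs. [5–7], we use mean-field theory with a finite set of wave vectors, in the quantum limit where the temperature and the gaps are small compared to $v_FG$. We set $\hbar=k_B=1$ except in $e^2/h$.

## 2. FREE ENERGY

We label a wave by $K=(N,Q_y)$, with $Q_y$ defined modulo $2\pi/b$, and consider only $N\ne0$. Umklapp scattering pairs $K$ with $-K$. Since the spins order perpendicular to the field, the mean-field Hamiltonian splits into two sectors $\alpha=\pm$. Sector $\alpha$ contains the up spins near $\alpha k_F$ and the down spins near $-\alpha k_F$.

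In the Wannier–Stark basis $|l\rangle$ [5], the wave $K$ connects the two sheets of the Fermi surface through the unitary operator $W_K|l\rangle=e^{iQ_yb(l+N/2)}|l+N\rangle$. The product $W_KW_{K'}$ equals $W_{K+K'}$ up to a phase, and the trace per chain $\tau(W_K)$ vanishes for $K\neq0$. With $\Delta_\alpha=\sum_Kz_{K\alpha}W_K$, the quasiparticle energies are $\pm(v_F^2k^2+\Delta_\alpha^\dagger\Delta_\alpha)^{1/2}$. The free energy per unit area, in units of $1/4\pi v_Fb$, is therefore

$$F=\sum_{K,\alpha}A_K|z_{K\alpha}|^2-2\sum_KB_K\,{\rm Re}\,(z_{K,+}z_{-K,-})+\sum_\alpha\tau f(\Delta_\alpha^\dagger\Delta_\alpha),\tag{1}$$

$$f(\rho)=2\rho\ln\frac T{T_0}+4\pi T\sum_{\omega>0}\Big[\frac\rho\omega+2\omega-2\sqrt{\omega^2+\rho}\Big].\tag{2}$$

Here $\omega$ is a fermionic Matsubara frequency and $T_0$ an arbitrary reference temperature. Note that $f''>0$. The temperature-independent coefficients are [5]

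$$A_K=\frac{4\pi v_Fb}{I_K^2}\Big[\frac{g_2}{g_2^2-g_3^2}-\chi_0(K,T_0)\Big],\qquad B_K=\frac{4\pi v_Fb\,g_3}{|I_KI_{-K}|(g_2^2-g_3^2)},$$

where $g_2>g_3>0$ are the forward and umklapp amplitudes, $\chi_0$ is the bare susceptibility, and $I_K$ is the usual nesting coefficient. A sign has been absorbed in $W_{-K}$. To fourth order, Eq. (1) is the functional of Ref. [5]. We measure energies in units of the BCS gap corresponding to $T_0$, so that $f=\rho\ln\rho-\rho$ at $T=0$.

By $\sigma_{xy}$ we mean the quantized contribution of the filled bands, with the SDWs pinned. It is a sum of Chern numbers, and a sector containing a single wave contributes $-Ne^2/h$ [2]. A second wave of smaller amplitude can be switched on without closing the gap. In a sector with two waves, the larger one thus fixes the contribution.

We assume that two waves in the same sector either have different $N$ or have irrational $(Q_y-Q_y')b/\pi$. All nonzero powers of $W_K^\dagger W_{K'}$ are then traceless. If the two intensities $|z|^2$ are $x$ and $y$, the sector contributes

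$$\psi(x,y)=\big\langle f(x+y+2\sqrt{xy}\cos\theta)\big\rangle_\theta\tag{3}$$

to the last term of Eq. (1). At $T=0$, the Fourier series of the logarithm gives, as in Ref. [7],

$$\psi(x,y)=\psi(y,x)=(x+y)\ln x+y-x\qquad(x\ge y).\tag{4}$$

This function is twice continuously differentiable across $x=y$. We shall use three properties, valid at every temperature.

**(a)** *If $Y$ is symmetrically distributed in $[-1,1]$, then*

$$\langle f(X+XY)\rangle=f(X)+\sum_{k\ge1}d_k\langle Y^{2k}\rangle,\tag{5}$$

*where $d_k/h_k$ is positive and decreasing in $k$, with $h_k=\big|\binom{1/2}{2k}\big|$.*

Indeed, Eq. (2) gives $d_k/h_k=8\pi T\sum_\omega(\omega^2+X)^{1/2}[X/(\omega^2+X)]^{2k}$. At $T=0$ the sum becomes an integral.

**(b)** *The second derivative of $\psi$ along any line $x+y=X$ is negative.*

At $T=0$ this follows from Eq. (4). For $T>0$, it suffices to show that $J=\langle(S+2\sqrt{xy}\cos\theta)^{1/2}\rangle$ has a positive second derivative, where $S=\omega^2+X$. Let

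$$P=\tfrac12\Big[S+\sqrt{S^2-X^2+(x-y)^2}\Big],$$

so that $P(S-P)=xy$ and $J=\langle|\sqrt P+\sqrt{S-P}\,e^{i\theta}|\rangle$. Parseval's identity for the binomial series gives

$$J=\sum_{n\ge0}\binom{1/2}{n}^2P^{1/2-n}(S-P)^n.$$

The first two terms together have second derivative $\frac3{16}(S-P)P^{-5/2}\geq0$ in $P$. Each later term is a product of nonnegative, decreasing, convex functions. Hence $J$ is convex in $P$. Moreover $\partial J/\partial P>0$, since concavity of the square root makes $J$ decrease with $xy$. Finally, $P$ has a positive second derivative in $x-y$, and the chain rule completes the proof.

**(c)** *The function $E=x\psi_x+y\psi_y-\psi$ satisfies $E_x,E_y>0$ and*

$$\mathcal E(x)\le E(x,y)\le\mathcal E\big((\sqrt x+\sqrt y)^2\big),\tag{6}$$

*where $\mathcal E(\rho)=\rho f'-f$ is increasing.* Subscripts $x,y$ denote derivatives.

We have $\mathcal E'=\rho f''>0$ and $(\rho\mathcal E')'>0$, because $\rho^2(\omega^2+\rho)^{-3/2}$ increases. Thus $\mathcal E(|\zeta|^2)$ is strictly subharmonic for $\zeta\neq0$. The function $E$ is its mean over the circle of center $\sqrt x$ and radius $\sqrt y$. This gives Eq. (6) and $E_y>0$, and $E_x>0$ follows by symmetry.

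## 3. HELICOIDAL PHASES

Consider one pair $\pm K$, with $\lambda=A_{-K}-A_K>0$ and $B=B_K$. Let $a_\alpha=|z_{K\alpha}|$ and $c_\alpha=|z_{-K,\alpha}|$. After the phases are optimized,

$$F=\sum_\alpha\Big[A_Ka_\alpha^2+(A_K+\lambda)c_\alpha^2-2Ba_\alpha c_{-\alpha}+\psi(a_\alpha^2,c_\alpha^2)\Big].\tag{7}$$

We call *mode* $(K,\alpha)$ a main wave of intensity $t$ in sector $\alpha$, together with its satellite of intensity $\gamma^2t$ in sector $-\alpha$. Its quadratic energy is $-rt$, where $r=2B\gamma-A_K-\gamma^2A_{-K}$. A helicoidal state contains one mode and has $\sigma_{xy}=0$. A sinusoidal state contains both modes with equal $t$ and $\gamma$, and has $\sigma_{xy}=-2Ne^2/h$. The other states are elliptical.

By *weak coupling* we mean $g_2\to0$ at fixed $g_3/g_2$ and $T/T_c$. The splittings of the quadratic form in Eq. (1) then grow as $1/g_2$, and only its lowest modes survive. In this limit $\gamma$ is locked to the value given by $\lambda=B(\gamma^{-1}-\gamma)$.

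### 3.1 Arbitrary temperature

*At weak coupling and any $T<T_c$, the minimum of Eq. (7) is sinusoidal for $\gamma<\gamma_c(T/T_c)$ and helicoidal for $\gamma>\gamma_c(T/T_c)$. It is never elliptical, and*

$$\tfrac12<\gamma_c<(2-\sqrt3)^{1/2}.\tag{8}$$

Give the two modes the intensities $t(1\pm\sqrt w)$, with $0\le w\le1$. The quadratic energy does not depend on $w$. Set

$$X=(1+\gamma^2)t,\qquad p=\frac{1-\gamma^2}{1+\gamma^2},\qquad q=\frac{2\gamma}{1+\gamma^2},$$

so that $p^2+q^2=1$. The nonlinear energy is twice the expression (5), with $Y=\pm p\sqrt w+q\sqrt{1-w}\cos\theta$. Writing $m_k=\langle\cos^{2k}\theta\rangle=4^{-k}\binom{2k}k$, the binomial theorem gives

$$M_k(w)\equiv\langle Y^{2k}\rangle=\sum_{j=0}^k\binom kj\beta_jw^j(1-w)^{k-j},$$

$$\beta_0=m_kq^{2k},\qquad\beta_k=p^{2k},\qquad\frac{\beta_{j+1}}{\beta_j}=\frac{2p^2}{q^2}\,\frac{k-j}{2j+1}.$$

The ratios decrease with $j$, so $\beta_j\ge\min(\beta_0,\beta_k)$. For $p^2\ge1/2$ we have $\beta_0<\beta_k$, and the only minimum is $w=0$. For $p^2\le1/3$, that is $\gamma^2\ge2-\sqrt3$, we have $\beta_k\le2^{-k}q^{2k}\le\beta_0$, with $\beta_k<\beta_0$ for $k\ge2$. The only minimum is then $w=1$.

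For $1/3\le p^2\le1/2$, we show that $F(w)$ lies above its chord. Let $D_k=M_k-(1-w)\beta_0-w\beta_k$. Then $D_1=0$ and

$$D_2=w(1-w)\big(3p^2q^2-\tfrac38q^4-p^4\big).$$

Keeping only the terms $j=0,k$ in $M_k$ gives $D_k\ge-(k-1)w(1-w)(\beta_0+\beta_k)$. For $k\ge3$ the sequence $(k-1)h_k$ decreases, so (a) implies $(k-1)d_k/d_2\le2h_3/h_2=21/20$. Therefore

$$\frac{\sum_kd_kD_k}{d_2\,w(1-w)}\ge3p^2q^2-\tfrac38q^4-p^4-\tfrac{21}{20}\sum_{k\ge3}\big(m_kq^{2k}+p^{2k}\big).\tag{9}$$

Every term on the right is concave in $p^2$, so it is enough to check the endpoints. Using $\sum_{k\ge0}m_kq^{2k}=1/p$, the two values are

$$\tfrac7{18}-\tfrac{21}{20}\big(\sqrt3-\tfrac{13}9\big)>0.08,\qquad\tfrac{13}{32}-\tfrac{21}{20}\big(\sqrt2-\tfrac{35}{32}\big)>0.06.$$

Elliptical states are thus excluded.

To compare the two remaining states, choose $T_0=T_c$, which makes $r=0$. As $\gamma$ grows, the sinusoidal moments $m_kq^{2k}$ increase and the helicoidal moments $p^{2k}$ decrease. There is therefore a single threshold $\gamma_c$, and we have already obtained its upper bound.

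At $\gamma=1/2$, the difference $p^{2k}-m_kq^{2k}$ is positive for $k=1$ and negative for $k\ge2$. By (a),

$$\frac{h_1}{d_1}\sum_kd_k(p^{2k}-m_kq^{2k})\ge\big\langle\sqrt{1+q\cos\theta}\big\rangle-\frac{\sqrt{1+p}+\sqrt{1-p}}2\ge\frac{17}{8\sqrt5}-\frac3{\sqrt{10}}>0,$$

where the average has been bounded by the first two terms of the series for $J$. This proves Eq. (8). At $T=0$, Eq. (4) gives $(1+\gamma_c^2)\ln2+\gamma_c^2\ln\gamma_c^2=2\gamma_c^2$, or $\gamma_c\simeq0.512$.

The variation of $w$ at fixed $\gamma$ is available for any coupling. Hence a sinusoidal minimum of Eq. (7) always has $\gamma^2<2-\sqrt3$.

### 3.2 Zero temperature

For the couplings used in Ref. [5], $B\simeq0.3/|I_KI_{-K}|$, which need not be large. We therefore let all four amplitudes vary.

*At $T=0$ and for any $B,\lambda>0$, the minimum of Eq. (7) is helicoidal for $\lambda<\lambda_c(B)$ and sinusoidal for $\lambda>\lambda_c(B)$. It is never elliptical, and*

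$$\sqrt2\,B<\lambda_c(B)<2B,\qquad\lim_{B\to0}\lambda_c/B=2.\tag{10}$$

We choose $T_0$ so that $A_K=0$. Neither sector is empty at a minimum, because $f'(0)=-\infty$. If $c_\alpha\geq a_\alpha$ in both sectors, with one strict inequality, exchanging $a_\alpha$ and $c_\alpha$ lowers $F$. Up to exchange of the sectors, two cases remain.

Suppose first that $a_+\ge c_+$ and $c_-\ge a_-$. By Eq. (4), $F$ is the energy of the helicoidal state $(a_+,c_-)$ plus

$$c_+^2(\ln a_+^2+1+\lambda)+a_-^2(\ln c_-^2+1)-2Ba_-c_+.$$

This quadratic form in $(c_+,a_-)$ vanishes at a stationary point, so the helicoidal state is also a minimum. Both states must then be stationary in $a_+$ and $c_-$, which forces $c_+=a_-=0$.

Suppose next that $a_\alpha\ge c_\alpha$ in both sectors, and let $L_\pm=\ln a_\pm^2+1+\lambda$. Stationarity gives $L_\pm>0$ and

$$c_\pm=Ba_\mp/L_\pm,\qquad\ln a_\pm^2+c_\pm^2/a_\pm^2=B^2/L_\mp.\tag{11}$$

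The state is sinusoidal if $L_+=L_-$. Assume instead that $\ell=L_+-L_->0$, and define $\mu=\ln(L_+/L_-)$, $\nu=\ell+\mu$ and $\kappa=B^2/(L_+L_-)$. Then $c_\pm^2/a_\pm^2=\kappa e^{\mp\nu}$, and subtracting the two gap equations gives

$$\kappa^{-1}=1+2(1+\mu/\ell)\,\nu^{-1}\sinh\nu.$$

Once $c_\pm$ are eliminated, the Hessian of $F$ in $(L_+,L_-)$ has diagonal entries $a_\pm^2-c_\pm^2(1+2/L_\pm)$ and off-diagonal entry $c_+^2+c_-^2$. Its value on the vector $(1/a_+,-1/a_-)$ is $2\kappa$ times

$$\kappa^{-1}-\cosh\nu-2\cosh(\nu-\ell/2)-\frac2\ell\big[\sinh(\nu+\mu)-\sinh\nu\big].$$

The square bracket is at least $\mu\cosh\nu\ge\mu\nu^{-1}\sinh\nu$. The whole expression is thus at most

$$1+2\nu^{-1}\sinh\nu-\cosh\nu-2\cosh(\nu/2).$$

This vanishes at $\nu=0$, and all its higher even Taylor coefficients are negative. The asymmetric state is therefore unstable.

It remains to compare the sinusoidal ($s$) and helicoidal ($h$) states. Put $\gamma=\tan\phi$, with $0\le\phi\le\pi/4$. Minimizing over the total intensity gives

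$$\ln(-F_{s,h})=\max_\phi\big[B\sin2\phi-\lambda\sin^2\phi+S_{s,h}(\phi)\big],\tag{12}$$

$$S_s=\ln2-\ln\cos^2\phi-2\sin^2\phi,\qquad S_h=-\cos^2\phi\ln\cos^2\phi-\sin^2\phi\ln\sin^2\phi.$$

The maxima are the unique solutions of

$$\lambda=(1-\gamma_s^2)(B/\gamma_s-1),\qquad\lambda=B(\gamma_h^{-1}-\gamma_h)-2\ln\gamma_h,\tag{13}$$

and the phase boundary $F_s=F_h$ is

$$2(1+\gamma_s^2)\,e^{B\gamma_s-\gamma_s^2}=(1+\gamma_h^2)\,e^{B\gamma_h}.\tag{14}$$

The sum of the first two terms in Eq. (12) is symmetric about its maximum $\phi_0$, where $\tan2\phi_0=2B/\lambda$. Equation (13) gives $\phi_s<\phi_0<\phi_h$. Hence $\partial_\lambda\ln(F_h/F_s)=\sin^2\phi_s-\sin^2\phi_h<0$, and the boundary is unique. We locate it by reflecting trial states about $\phi_0$.

At $\lambda=\sqrt2B$, let $\epsilon=\phi_0-\phi_s$. If $\epsilon\ge\pi/4-\phi_0$, the helicoidal state with $\phi=\pi/4$ wins, since $S_s(\phi_s)<\ln2$. Otherwise we need $S_h(\phi_0+\epsilon)-S_s(\phi_0-\epsilon)>0$. This difference is positive at $\epsilon=0$ by Eq. (8), and at $\epsilon=\pi/4-\phi_0$. In between it is concave, because $S_h''\le\frac2{\sqrt3}\ln(2+\sqrt3)-4<-2\le S_s''$.

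At $\lambda=2B$, the reflection of $\phi_h$ is $\phi=\pi/4-\phi_h$. With $v=\sin^2\phi<1/2$, we have $S_s(\phi)\ge\ln2-v>\ln2-2v(1-v)\ge S_h(\phi_h)$, and the sinusoidal state wins.

Finally, $\ln(-F_h)\ge\ln2+B-\lambda/2$, while $\gamma_s<B$ implies $\ln(-F_s)\le\ln2+B^2$. Thus $\lambda_c\ge2B-2B^2$, which completes the proof of Eq. (10).

At $T_c$ the boundary is $\lambda=\sqrt2B$ [5]. For $\sqrt2B<\lambda<\lambda_c(B)$, a given pair of waves is therefore sinusoidal when it forms and helicoidal at $T=0$. Its Hall plateau is lost on cooling.

## 4. SPLITTING OF THE CASCADE

We now consider two different pairs, $\pm K_1$ and $\pm K_2$, at arbitrary temperature and coupling.

*Suppose that the minima of Eq. (7) for the two pairs are sinusoidal, with the same free energy $F_0<0$ and with ratios $\gamma_1\ne\gamma_2$. Then a mixed state, made of the modes $(K_1,+)$ and $(K_2,-)$, has a free energy strictly below $F_0$.*

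Write $u_i=\gamma_i^2$ and take $u_1>u_2$. Section 3.1 gives $u_1<2-\sqrt3$. If the two modes keep the ratios $\gamma_i$, the mixed state has energy

$$F_{12}=-r_1t_1-r_2t_2+\psi(t_1,u_2t_2)+\psi(t_2,u_1t_1).\tag{15}$$

In the sinusoidal phase $i$, both sectors are at a point $(x,y)=(s_i,u_is_i)$. Denoting values at this point by a superscript $(i)$, stationarity gives

$$r_i=\psi_x^{(i)}+u_i\psi_y^{(i)},\qquad F_0=-2E^{(i)}.\tag{16}$$

The two points thus lie on the same level curve of $E$. By (c) this curve is a decreasing graph, so $s_1<s_2$. Along the curve, the relations $E_x=x\psi_{xx}+y\psi_{xy}$ and $E_y=x\psi_{xy}+y\psi_{yy}$ give

$$\frac{d\psi_x}{dx}=\frac y{E_y}\big(\psi_{xx}\psi_{yy}-\psi_{xy}^2\big).$$

The Hessian of $\psi$ is positive on the vector $(x,y)$ because $f''>0$. It is negative on $(1,-1)$ by (b). Its determinant is therefore negative, and

$$\psi_x^{(2)}<\psi_x^{(1)}.\tag{17}$$

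We choose the trial intensities so that each sector has the total intensity $X_i=(1+u_i)s_i$ of one of the pure phases:

$$t_1+u_2t_2=X_2,\qquad t_2+u_1t_1=X_1.\tag{18}$$

Both solutions are positive. Indeed, $(1-u_1u_2)t_1=X_2-u_2X_1>0$ because $s_2>s_1$. Equation (6) gives $s_2\le(1+\gamma_1)^2s_1$, so that

$$(1-u_1u_2)t_2=X_1-u_1X_2\ge X_1\big[1-\gamma_1^2(1+\gamma_1)^2\big]>0.$$

By (b), $\psi$ lies below its tangent on the line $x+y=X_i$:

$$\psi(x,y)\le\tfrac12F_0+\psi_x^{(i)}x+\psi_y^{(i)}y.$$

We apply this to the first $\psi$ in Eq. (15) with $i=2$, and to the second with $i=1$. The terms in $\psi_y$ cancel by Eq. (16), leaving $F_{12}-F_0\le(t_1-t_2)(\psi_x^{(2)}-\psi_x^{(1)})$. With Eqs. (17) and (18), we obtain

$$F_{12}-F_0\le-\frac{(1+u_1)(1+u_2)}{1-u_1u_2}\,(s_2-s_1)\big(\psi_x^{(1)}-\psi_x^{(2)}\big)<0.\tag{19}$$

The free energies are continuous in $H$. There is thus a window of fields around the crossing in which the mixed state lies below every state of either pair alone.

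The origin of the effect is simple. Without umklapp scattering the two sectors are independent, and at a transition each can choose $N_1$ or $N_2$ at no cost. Equation (19) shows that the satellites lift this degeneracy in favor of unequal choices.

## 5. ODD HALL PLATEAUS

We now work at weak coupling, where $\gamma_1$ and $\gamma_2$ are locked, and inside the window found above.

*The minimum of Eq. (15) has*

$$\sigma_{xy}=-(N_1+N_2)\,e^2/h.\tag{20}$$

*This holds for all sinusoidal values of $\gamma_1,\gamma_2$ at $T=0$, and at every temperature if $\gamma_1,\gamma_2\le1/3$.*

We must show that the main wave dominates in each sector. Both $t_i$ are positive, since otherwise the state belongs to a single pair. Suppose that $t_2\le u_1t_1$; the case $t_1\le u_2t_2$ is identical.

At $T=0$, Eq. (4) makes $F_{12}$ affine in $t_2$ in this range. Stationarity then gives $F_{12}(t_1,t_2)=F_{12}(t_1,0)$. This is the energy of a helicoidal state of one pair, a contradiction.

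For $\gamma_i\le1/3$, write the total intensities of the sectors as $X(1\pm\delta)$. Their ratio is at most $2u_1\le2/9$, so $\delta\ge7/11$. By convexity of $f$, the nonlinear energy is at least $2f(X)+2\sum_kd_k\delta^{2k}$. This exceeds the nonlinear energy of either sinusoidal state with the same $X$, for which $q\le3/5$. The quadratic energy is a weighted mean of those of the two sinusoidal states. One of these states is therefore lower, again a contradiction.

It remains to ask whether a state with more modes could do better. We retain all modes formed from the waves $(\pm N_1,\pm Q_1)$ and $(\pm N_2,\pm Q_2)$, which includes the degenerate mirror images $Q_y\to-Q_y$. We take $Q_2b/\pi$ irrational. We take $Q_1$ either equal to $\pi/b$, as in the Ribault phase, or rationally independent of $Q_2$ and $\pi/b$.

*For $|N_1|\ne|N_2|$, fixed $T/T_c<1$, and sufficiently small $\gamma_1,\gamma_2$, the mixed state is the absolute minimum over all these modes near the crossing.*

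The assumptions have two consequences. First, the differences between distinct main waves are all distinct. Second, no three distinct waves satisfy $K''=K+n(K'-K)$ with $n$ an integer. The transverse components allow this relation only when a wave with $Q_y=\pi/b$ is the midpoint of the other two, and that would require $N_1=0$ or $|N_1|=|N_2|$.

Start from $\gamma_i=0$ and $r_i=r$, and define $s$ by $f'(s)=r$. Since $f''>0$, on bounded sets $F-F_{\min}$ is at least a positive constant times

$$\sum_\alpha\tau\big[(\Delta_\alpha^\dagger\Delta_\alpha-s)^2\big]=\sum_\alpha\Big[\Big(\sum_K|z_{K\alpha}|^2-s\Big)^2+\sum_{K\ne K'}|z_{K\alpha}z_{K'\alpha}|^2\Big].$$

The equality uses the first consequence. The minima therefore have one wave per sector, and they are nondegenerate apart from the two phases.

Now let $\gamma_i$ and $r_i-r$ be small. The minima stay bounded, because $\tau f(\Delta^\dagger\Delta)\ge f(\tau\Delta^\dagger\Delta)$ grows faster than linearly. By continuity, each absolute minimum lies near an unperturbed one. In this neighborhood, with the two phases fixed, $F$ is strictly convex and has a single stationary point.

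Minimize in the same neighborhood over the two large modes only. The derivative of the nonlinear energy with respect to the amplitude of another wave $K''$ is $\tau[W_{K''}^\dagger\Delta f'(\Delta^\dagger\Delta)]$. If $\Delta$ contains only $K$ and $K'$, then $\Delta f'(\Delta^\dagger\Delta)$ contains only the waves $K+n(K'-K)$. The derivative thus vanishes by the second consequence, and the two-mode state is the stationary point in question.

Every absolute minimum therefore consists of two modes with opposite $\alpha$. If they had the same $N$, their energy would be given by Eq. (7), which is excluded inside the window. Hence they form the mixed state. Since it stays a finite distance from both sinusoidal states, it is reached by first-order transitions.

For the observed sequence $N=4,3,-2,2,1$ [3], Eq. (20) gives

$$-\sigma_{xy}h/e^2=8,\ \mathbf 7,\ 6,\ \mathbf 1,\ -4,\ \mathbf 0,\ 4,\ \mathbf 3,\ 2,$$

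where the mixed states are in bold. For large satellites, and for the step $-2\to2$, we have excluded the direct transition but have not excluded a still lower state with more modes.

The size of the effect is easily found at the edge of the Ribault phase, where the neighboring positive phase has $\gamma_2\simeq0$ [5]. Set $\gamma_2=0$ and $u=\gamma_1^2$. Near $T_c$, the quartic part of $\psi$ is proportional to $x^2+4xy+y^2$, and minimizing Eq. (15) gives

$$\frac{F_0-F_{12}}{|F_0|}=\frac{6u^3}{(1-3u^2)\big(1+2u+\sqrt{1+4u+u^2}\big)}.\tag{21}$$

At $T=0$, the trial state (18) shows that the relative gain is at least $-\frac12[\ln(1-u^2)+u\ln(1+u)]$. For $\gamma_1=1/2$ these values are $3.9\%$ and $0.44\%$.

Both expressions start at order $\gamma_1^6$, so the new plateaus are narrow. The relative gain stays finite in the weak-coupling limit. In real materials, however, higher SDW harmonics and corrections to the quantum limit [9] may outweigh it when both satellites are weak, and we have not evaluated these corrections. The most favorable place to look for an odd plateau is therefore the step $3\to-2$, at the lowest pressure for which the Ribault phase is still sinusoidal. There the theory predicts $\sigma_{xy}=-e^2/h$ per layer.
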